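# CP phases and CP-odd invariants for arbitrary fermion spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed formulae for the number of CP violating phases for any number of families and any pattern of vanishing and degenerate masses. They cover quarks and leptons, with Majorana neutrinos, for the standard and the left-right gauge groups. We then bound the number of CP-odd invariants needed to characterize CP conservation. For three non-degenerate massive Majorana neutrinos we prove that the minimum number of polynomial weak basis invariants is four, although three rephasing invariants suffice once the masses are fixed. For four or more non-degenerate families, more invariants than phases are needed even at fixed masses.

## 1 Introduction

The number of phases of a mixing matrix which break CP depends on the fermion spectrum. It is well known when all masses are different and non-zero [1,2]. Equal or vanishing masses enlarge the group of field redefinitions, and fewer phases survive. Del Aguila and Zrałek [3] posed the resulting counting problem for quarks and leptons, with the standard and the left-right gauge groups. They solved particular cases and left the general one to a computer treatment.

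Later analyses of degenerate spectra deal with a small, fixed number of fields [4–7]. The general method of counting broken generators [8] needs as input the symmetry which survives for generic mixing, and it does not say how the generators of an orthogonal group divide between angles and phases. There are also relevant mathematical results. T. Kobayashi found the quark-like degeneracies for which every mixing matrix can be made real [9]. Those which allow an irreducible mixing are known from the representation theory of free products [10], and related classifications of actions on flag varieties are given in Ref. [11]. We know of no earlier count of phases covering all spectra, and we give one here for the four sectors of Ref. [3].

The count needs a definition which does not rely on a parametrization. At fixed masses, let $N_{\rm par}$ be the dimension of the space of mixing matrices modulo field redefinitions. CP is conserved when the mixing matrices are equivalent to their complex conjugates. The mixing angles are the parameters which remain physical in this case, so their number $N_\theta$ is the dimension of the CP conserving subset. The number of phases is

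$$N_\delta=N_{\rm par}-N_\theta . \tag{1}$$

Invariant polynomials separate the orbits of a compact group, so the CP conserving matrices are the common zeros of the CP-odd ones. The unitary group being connected, $N_\delta=0$ if and only if CP is conserved for every mixing. The results involve the functions

$$T(x)=\frac{x(x+1)}2,\qquad S(x)=\left\lfloor \frac{x^2}4\right\rfloor \quad (x\ge0),\qquad T(x)=S(x)=0\quad (x<0). \tag{2}$$

CP conservation can also be expressed as the vanishing of weak basis invariants [12], and one may expect one condition per phase. For three Majorana neutrinos, sets of four [13] and of three [14] conditions have been proposed. Yu and Zhou [15] found counterexamples to particular triples and stated, without a general proof, that no triple is sufficient. We prove this for polynomial invariants and show that it fails at fixed masses.

Sections 2 and 3 give the number of phases for the standard and the left-right gauge groups. Weak basis invariants are treated in Section 4 and rephasing invariants in Section 5. Section 6 contains the conclusions. The four counting formulae have a common proof, which is given in the Appendix.

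## 2 The standard gauge group with $n_L$ families and $n_R$ neutral singlets

As in Ref. [3], the mass matrices are constrained only by their spectra, and scalar couplings are ignored.

### 2.1 The quark sector

Let $a_i$ and $b_j$ be the multiplicities of the different up and down masses, whether zero or not, with $\sum a_i=\sum b_j=n$. The allowed redefinitions are

$$U_{CKM}\to V^{u\dagger}U_{CKM}V^d,\qquad V^u\in\prod_i U(a_i),\quad V^d\in\prod_j U(b_j). \tag{3}$$

There is no mixing if all the up masses or all the down masses are equal. In every other case

$$N_\delta=\max\Big\{0,\ T(n)-\sum_iT(a_i)-\sum_jT(b_j)+\sum_{i,j}T(a_i+b_j-n)+1\Big\}. \tag{4}$$

The double sum appears because eigenspaces with $a_i+b_j>n$ must intersect, and the families in the intersection decouple.

- **2.1.1.** Without degeneracies Eq. (4) gives $(n-1)(n-2)/2$. For $n=4$ it vanishes when there are three equal masses or three degenerate pairs, as found in Ref. [5].

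- **2.1.2.** The double sum can decide whether CP is broken. For $n=5$ and $a=b=(3,1,1)$ the other terms add up to zero, but there is one phase.

### 2.2 The lepton sector

There are $N=n_L+n_R$ neutrinos. Let $l_0$ be the number of massless ones, and $l_i$ ($i\ge1$) the multiplicities of the non-zero masses. We complete the $N\times n_L$ charged current matrix $K$ to a unitary matrix $U$. The new columns are defined up to $U(n_R)$, so the singlets behave as one more set of degenerate charged leptons. Accordingly, let the list $b_j$ consist of the multiplicities of the charged lepton masses together with $n_R$. Then

$$U\to V^TUV',\qquad V\in U(l_0)\times\prod_{i\ge1}O(l_i),\quad V'\in\prod_jU(b_j), \tag{5}$$

and for every spectrum

$$\begin{aligned}N_\delta={}&T(N)-T(l_0)-\sum_{i\ge1}S(l_i)-\sum_jT(b_j)\\&+\sum_jT(l_0+b_j-N)+\sum_{i\ge1,\,j}S(l_i+2b_j-2N).\end{aligned} \tag{6}$$

- **2.2.1.** For $n_L=3$, $n_R=0$ and non-degenerate charged leptons, there are 3, 2 and 1 phases when the massive neutrinos have multiplicities $(1,1,1)$, $(2,1)$ and $(3)$. This agrees with Refs. [6,7].

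- **2.2.2.** When the last sum vanishes, $l$ degenerate neutrinos remove $\lfloor l^2/4\rfloor$ phases. Case 2.2.2 of Ref. [3] subtracts $l(l-1)/2$, the number of entries which $O(l)$ can make real. For $l\ge3$ this counts as angles some parameters which are not physical in the CP conserving limit. For $n_L=n_R=3$, one degenerate triplet reduces the 12 phases to 10 rather than to 9. Six degenerate neutrinos still leave 3.

- **2.2.3.** Let $r$ be the number of non-zero $b_j$. CP is conserved for every $K$ if and only if $r=1$, or the massive neutrinos have a common mass, of multiplicity $l$, and one of the following holds:
  - $l\le1$;
  - $r=2$, and $l=2$ or $l=N$ or $\min(b_1,b_2)=1$.

  Indeed, Eq. (6) vanishes in these cases. Any other spectrum contains one of the subspectra $(l_0;l_i|b_j)=(0;1,1|1,1)$, $(0;3|1,1,1)$, $(1;2|1,1,1)$, $(1;3|2,2)$, each with $N_\delta=1$. A matrix made of a CP violating block and a unit block violates CP, because the decomposition into irreducible blocks is unique.

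## 3 The left-right gauge group with $n$ families

### 3.1 The quark sector

There are now two unitary mixing matrices, each transforming as in Eq. (3). The left and right redefinitions coincide on massive quarks and are independent on massless ones. Let $r_u,r_d$ be the ranks of the mass matrices $M_u,M_d$, and $a_i,b_j$ the multiplicities of the *non-zero* masses. Then

$$\begin{aligned}N_\delta={}&2T(n)-2T(n-r_u)-2T(n-r_d)-\sum_iT(a_i)-\sum_jT(b_j)\\&+2T(n-r_u-r_d)+\sum_iT(a_i-2r_d)+\sum_jT(b_j-2r_u)+1,\end{aligned} \tag{7}$$

with two exceptions. If $r_ur_d=0$, then $N_\delta=0$. If $a_1=b_1=n$, then $N_\delta=\lceil n/2\rceil$.

- **3.1.1.** Different non-zero masses give $n^2-n+1$ phases. For three families, two of these seven survive complete degeneracy of both sectors.

### 3.2 The lepton sector

The $2n\times n$ mixing matrices $K_L,K_R$ have orthonormal columns and satisfy $K_L^TK_R=0$ [3]. Hence $U=(K_L^*,K_R)$ is unitary, and

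$$U\to V^\dagger U\,{\rm diag}(V_L^*,V_R). \tag{8}$$

Here $V$ is as in Eq. (5), and $V_L=V_R$ on the massive charged leptons. Let $b_0$ be the number of massless charged leptons, $b_j$ ($j\ge1$) the other multiplicities, and $r_\nu=2n-l_0$. For every spectrum

$$\begin{aligned}N_\delta={}&T(2n)-T(l_0)-\sum_{i\ge1}S(l_i)-2T(b_0)-\sum_{j\ge1}T(b_j)\\&+2T(b_0-r_\nu)+\sum_{j\ge1}T(b_j-2r_\nu).\end{aligned} \tag{9}$$

- **3.2.1.** Take $n$ degenerate massive charged leptons, $n$ massless neutrinos and $n$ degenerate heavy ones. Ref. [3] noted that CP can then be violated. The number of phases is $\lceil 3n^2/4\rceil$.

- **3.2.2.** CP is conserved for every mixing in two situations only. Either all neutrinos are massless, or all charged leptons are massless and the massive neutrinos have a common mass of multiplicity $1$, $2$ or $2n$. For massless charged leptons this is case 2.2.3 with $b=(n,n)$. If both a charged lepton and a neutrino are massive, there is an $n=1$ subspectrum with $N_\delta\ge1$.

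## 4 CP conservation in the weak basis

Take the standard gauge group with $n_L=3$, $n_R=0$. Under a change of weak basis, $H=M_lM_l^\dagger$ and the Majorana mass matrix $M$ transform as

$$H\to WHW^\dagger,\qquad M\to WMW^T,\qquad W\in U(3). \tag{10}$$

A CP-odd invariant is a real invariant function with $F(H^*,M^*)=-F(H,M)$. We count only odd invariants, since a sum of squares turns any set of conditions into a single even one. A set is *complete* if its vanishing is equivalent to CP conservation.

We use bases in which

$$M={\rm diag}(\mu_1,\mu_2,\mu_3),\qquad (H_{23},H_{31},H_{12})=z=x+iy, \tag{11}$$

with real $\mu_k$ of either sign. If the $|\mu_k|$ are different and non-zero, only diagonal sign matrices preserve $M$. The CP conserving set $\Sigma$ is then the union of four subspaces: all $z_k$ are real, or one is real and two are imaginary.

**4.1.** Four polynomial invariants are known to be complete for such masses [13,15]. With $H_\nu=MM^\dagger$ and $(i,j,k)$ cyclic,

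$${\rm Im\,Tr}\,(H_\nu^aHH_\nu^bMH^*M^\dagger)=\sum_k(\mu_i^{2a}\mu_j^{2b}-\mu_j^{2a}\mu_i^{2b})\,\mu_i\mu_j\,{\rm Im}\,z_k^2 . \tag{12}$$

For $(a,b)=(0,1),(0,2),(1,2)$ the brackets are the minors of a Vandermonde matrix. These three invariants therefore vanish exactly when each $z_k$ is real or imaginary. The fourth is ${\rm Im\,Tr}\,[H_\nu,H]^3\propto{\rm Im}\,z_1z_2z_3$.

**4.2.** *No three CP-odd invariants, polynomial in the entries of $H$, $M$ and $M^*$, are complete for all non-degenerate, non-zero lepton masses.*

Suppose that $F=(F_1,F_2,F_3)$ is. Fix the diagonal of $H$ to be $(10,30,50)$ and keep $|z_k|<4$, so that $H$ is positive and non-degenerate. The zeros of the resulting map $F_\mu(z)$ are the points of $\Sigma$.

If $x$ has at least two non-zero components, $y=0$ is an isolated zero of the odd map $y\mapsto F_\mu(x+iy)$ from $\mathbb R^3$ to $\mathbb R^3$. Its local degree $D(\mu)$ is odd by Borsuk's theorem. It does not depend on $x$, because such $x$ form a connected set.

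To relate different signs of the $\mu_k$, evaluate $F_\mu$ on

$$z_k=(u_k+\tau)+i(u_k-\tau),\qquad u\in\mathbb R^3,\quad |u|\le2,\quad 0\le\tau\le1 . \tag{13}$$

A zero requires $u_k=\pm\tau$ for all $k$. There is thus none on the sphere $|u|=2$, and the degree of $F_\mu/|F_\mu|$ on this sphere is independent of $\tau$. We compute it at both ends.

At $\tau=0$ the map is invariant under the rotations by $\pi$ about the three axes, which are induced by diagonal sign matrices $W$. Choose a regular value which is not the image of a point on an axis. Its preimages come in sets of four with equal orientation, so the degree is a multiple of 4.

At $\tau=1$ the degree is the sum of the local degrees at $u=(1,1,1)$ and at the three permutations of $(1,-1,-1)$. The first is $D(\mu)$. Near $u=(1,-1,-1)$ write $u=(1,-1,-1)+v$ and apply $W={\rm diag}(i,1,1)$. This reverses $\mu_1$ and gives $x=(2+v_1,-2+v_2,2-v_3)$ and $y=(v_1,-v_2,v_3)$. The local degree is therefore $-D(-\mu_1,\mu_2,\mu_3)$. The other two follow by cyclic permutation, and

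$$D(\mu_1,\mu_2,\mu_3)-D(-\mu_1,\mu_2,\mu_3)-D(\mu_1,-\mu_2,\mu_3)-D(\mu_1,\mu_2,-\mu_3)\equiv0\pmod 4 . \tag{14}$$

Taking $W=i\mathbb 1$ shows that $D(-\mu)=D(\mu)$. As $D$ is odd, Eq. (14) becomes

$$\sum_{\epsilon_1,\epsilon_2=\pm1}D(\epsilon_1\mu_1,\epsilon_2\mu_2,1)\equiv2\pmod4 . \tag{15}$$

We now use a theorem of Parusiński and Szafraniec [16, Theorem 4.3]. Let $\mathcal W$ be a real algebraic set and $f:\mathcal W\times\mathbb R^n\to\mathbb R^n$ a polynomial map such that $0$ is an isolated zero of $f(w,\cdot)$ for all $w\in\mathcal W$. Then the local degree at $0$ is a finite sum of signs of polynomials in $w$.

Apply this with $x=(1,1,1)$, $\mu_3=1$ and

$$\mathcal W=\{(\mu_1,\mu_2,t):\ t\,\mu_1\mu_2(\mu_1^2-\mu_2^2)(\mu_1^2-1)(\mu_2^2-1)=1\}.$$

Eliminating $t$ and clearing denominators with even powers gives $D=\sum_\kappa{\rm sgn}\,g_\kappa(\mu_1,\mu_2)$, with non-zero polynomials $g_\kappa$. For $0<|\mu_1|\ll|\mu_2|\ll1$ each $g_\kappa$ has the sign of one of its monomials. It then contributes $0$ or $\pm4$ to the sum in Eq. (15), which is a contradiction. (This last step is the simplest case of the fan criterion reviewed in Ref. [17].)

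**4.3.** Masses $(m,m,m')$, with $m\ne m'$ both non-zero, leave two phases but require at least three odd invariants. Write $H=X+iY$ and choose $X_{11}\neq X_{22}$, $X_{12}=0$, $X_{13}X_{23}\ne0$. CP conservation requires a $W\in O(2)\times O(1)$ with $WXW^T=X$ and $WYW^T=-Y$. The first equation forces $W=\pm1$, so every $Y\neq0$ violates CP. By the Borsuk–Ulam theorem, two continuous odd functions of $Y\in\mathbb R^3$ have a common zero on any small sphere. In particular, the pair proposed in Ref. [7] cannot be complete for all $H$.

## 5 Rephasing invariants at fixed masses

We now fix the masses, all different and non-zero, keep the standard gauge group and set $n_R=0$. Any continuous CP-odd function of the mixing matrix which is invariant under Eq. (3) or (5) is allowed.

**5.1.** *For three Majorana neutrinos three invariants suffice.* Let $z_k=x_k+iy_k=\sum_\alpha m_\alpha^2K_{i\alpha}K^*_{j\alpha}$, where $(i,j,k)$ is cyclic and $m_\alpha$ are the charged lepton masses. Then CP is conserved if and only if

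$$x_1y_1=x_2y_2=x_3y_3,\qquad y_1x_2x_3+x_1y_2x_3+x_1x_2y_3+y_1y_2y_3=0 . \tag{16}$$

These conditions hold on $\Sigma$. Conversely, let $t$ be the common value of the $x_ky_k$. If $t\ne0$, the cubic equals

$$t\,x_1x_2x_3\left[x_1^{-2}+x_2^{-2}+x_3^{-2}+t^2(x_1x_2x_3)^{-2}\right]\neq0 .$$

If $t=0$, each $z_k$ is real or imaginary and the cubic equals $\pm{\rm Im}\,z_1z_2z_3$. Its vanishing then gives $z\in\Sigma$.

**5.2.** *For $n\ge4$ families of quarks, or of leptons with Majorana neutrinos, every complete set has more than $N_\delta$ members.* Earlier results concern particular kinds of invariants [5,18], whereas this one holds for all of them. More precisely, let $m=p(n-p)$ with $0<p<n$, and let $2^s$ be the least power of two with $2^s\geq m$. The number $k$ of invariants in a complete set satisfies

$$k\ge N_\delta+2^s-m . \tag{17}$$

The argument adapts that of Stiefel and Hopf for division algebras [19].

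Let $O_0$ be real orthogonal and block diagonal, with blocks of sizes $p$ and $n-p$ which have no zero entries. For a real $p\times(n-p)$ matrix $u$ of unit norm and a small $\varepsilon>0$, put

$$O_u=O_0\exp\begin{pmatrix}0&\varepsilon u\\-\varepsilon u^T&0\end{pmatrix}.$$

Only an overall phase or sign leaves $O_u$ unchanged. The real symmetric matrices $Y$ orthogonal to the infinitesimal rephasings of $O_u$ form a space of dimension $N_\delta$. For a small fixed $|Y|>0$, the conjugate matrices $O_ue^{\pm iY}$ are different points of a slice normal to the orbit. They are inequivalent by the slice theorem [20], so they violate CP.

The redefinition by $\eta={\rm diag}(1_p,-1_{n-p})$ on both sides identifies $(u,Y)$ with $(-u,\eta Y\eta)$. The matrices $Y$ thus form a vector bundle $\xi$ over $\mathbb{RP}^{m-1}$. The rephasings span a trivial bundle, and $\eta$ reverses $m$ independent entries of a symmetric matrix. Hence the Stiefel–Whitney class of $\xi$ is $(1+a)^m$, where $a$ generates the mod 2 cohomology ring $\mathbb Z_2[a]/(a^m)$ of the base.

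A complete set gives $k$ sections, without a common zero, of the tautological line bundle over the projective bundle $P(\xi)$. The class $c$ of this line bundle then obeys $c^k=0$. By the projective bundle theorem [19], the cohomology of $P(\xi)$ is free over that of the base, with basis $1,c,\dots,c^{N_\delta-1}$. In this basis, the coefficient of $c^{N_\delta-1}$ in $c^{N_\delta-1+j}$ is the degree $j$ part of $(1+a)^{-m}=(1+a)^{2^s-m}$. For $j=2^s-m<m$ this part is $a^j\ne0$, which proves Eq. (17).

For $n\ge4$ the values $m=n-1$ and $m=2(n-2)$ are not both powers of two, so $k>N_\delta$. Taking $m$ just above the largest power of two below $\lfloor n^2/4\rfloor$ gives $k\ge\frac58n^2-O(n)$, while $N_\delta\sim\frac12n^2$.

## 6 Conclusions

Eqs. (4), (6), (7) and (9) solve the counting problem of Ref. [3] for all spectra and any number of families. The number of phases does not determine the number of CP-odd conditions. For three non-degenerate massive Majorana neutrinos, exactly four polynomial weak basis invariants are needed, while three conditions suffice at fixed masses. For more families the excess of conditions over phases persists at fixed masses and grows at least quadratically. We have not determined whether four polynomial invariants can also cover all the degenerate three-family spectra at once.

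## Appendix: proof of the counting formulae

All sets and maps below are semialgebraic, so dimensions are well defined and are preserved by finite-to-one maps.

### A.1 Configurations

A *configuration* consists of a unitary space $E$ of dimension $N$, decomposed in two ways, $A$ and $B$, into orthogonal labelled subspaces called *levels*. For left-right quarks there are two such spaces, $E_L$ and $E_R$, and $\sum_E$ runs over both. The $A$ levels are the mass eigenspaces of up quarks or neutrinos. The $B$ levels are those of down quarks or charged leptons, one for each chirality in Section 3, together with the singlets in Section 2.2.

Some levels are *tied* by a norm-preserving map $J$:

- A massive Majorana level is tied to itself by an antiunitary $J$ with $J^2=1$.
- In Section 3 the left and right levels of a non-zero Dirac mass are tied to each other. Here $J$ is unitary for quarks and, by Eq. (8), antiunitary for charged leptons.

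All other levels are *free*.

Let $\Gamma=\prod_EU(N)$, and let $G_A,G_B$ be the subgroups which preserve each decomposition and its ties. These are the groups of redefinitions, so the mixing matrices modulo redefinitions, $G_A\backslash\Gamma/G_B$, are the isomorphism classes of configurations. CP is conserved if and only if some antiunitary $\sigma$ preserves all levels and commutes with all ties.

The *type* $d$ of a configuration is the list of the dimensions $d_\alpha$ of its levels. The *weight* of a level is $w_\alpha=d_\alpha/k_\alpha$, with $k_\alpha=1$ if it is free and $k_\alpha=2$ if it is tied. Thus

$$\Delta(d)\equiv\sum_\alpha w_\alpha-\sum_EN\ \ge0 . \tag{18}$$

A subspace invariant under the level projectors and the ties is a direct summand. As for any representation closed under adjoints, the decomposition into irreducible summands is unique up to isomorphism. A summand may have unequal numbers of left and right massless states, and we allow such types.

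If $\sigma^2=1$, the vectors fixed by $\sigma$ form a *real configuration*. Each Majorana level splits into two free levels $J=\pm1$, the CP parities, and the other ties become orthogonal maps. All groups become products of orthogonal groups. Let $\rho$ be the dimension of the space of real classes, and let $R=\dim\Gamma-\dim G_A-\dim G_B$ for the real groups.

A bar denotes the *balanced* choice of parities, in which each Majorana level splits as $\lceil l/2\rceil+\lfloor l/2\rfloor$. This choice minimizes $\dim G_A$, so $R\le\bar R\le\bar\rho$. Moreover, for $d=d'+d''$,

$$N_\theta(d)\ \ge\ \bar\rho(d)\ \ge\ \bar\rho(d')+\bar\rho(d''). \tag{19}$$

The first inequality holds because a compact Lie group has finitely many conjugacy classes of involutions, so a configuration has finitely many real forms. The second holds because the direct sum is finite-to-one on classes, and the parities of two odd multiplicities can be paired so that their sum is balanced.

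### A.2 Decoupled states

For levels $\alpha,\beta$ in different decompositions of the same $E$, define the *excess* $e_{\alpha\beta}=w_\alpha+w_\beta-N$. A type is *reduced* if no excess is positive.

Suppose that $e_{\alpha\beta}>0$. Then at least one of the two levels, say $\beta$, is free.

- If $\alpha$ is also free, the levels share a unit vector, which spans a summand.
- If $\alpha$ is tied, let $\beta'=\beta$, except for left-right quarks, where $\beta'$ is the corresponding massless level of the other chirality. In both cases $\beta$ and $\beta'$ have the same codimension. The conditions $v\in\beta$, $Jv\in\beta'$ define a subspace of $\alpha$ of dimension at least $d_\alpha-2(N-d_\beta)>0$. For a Majorana level this subspace is $J$-invariant, and we take $Jv=v$. Then $v$ and $Jv$ span a summand.

We call these summands *elementary*. Each conserves CP, is fixed up to isomorphism by $\alpha$ and $\beta$, and occurs in every configuration of the given type. By uniqueness of the decomposition, removing it is a bijection on classes which respects CP conservation. Hence $N_{\rm par}$ and $N_\theta$ do not change. The same argument applies to real configurations and $\rho$. Repeated removals lead to a reduced type.

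### A.3 The generic symmetry

We use the following analogue of the Euler form of quiver theory [10]:

$$\langle d,d'\rangle=\sum_\alpha \frac{d_\alpha d'_\alpha}{k_\alpha}-\sum_ENN' . \tag{20}$$

An elementary type $s$ has $\langle s,s\rangle=1$ or $\frac12$. If $d$ is reduced, and $w_A,w_B$ are its largest weights in the two decompositions of $E$, then for any $d'$

$$\langle d,d'\rangle\le\sum_E(w_A+w_B-N)N'\le0 . \tag{21}$$

Suppose that $d,d'$ are both reduced and non-zero, and that $\langle d,d'\rangle=0$. Neither $E_L$ nor $E_R$ can vanish, since the other would be filled by massless levels with positive excess. Equality in Eq. (21), used in both orders, shows that $d$ and $d'$ occupy the same levels, that the non-zero weights are constant within each decomposition, and that $w_A+w_B=N$. Let $k_A,k_B$ be the sums of $k_\alpha$ over the occupied levels. Then $1/k_A+1/k_B=1$, so $k_A=k_B=2$. Therefore $d$, $d'$ and $d+d'$ belong to one of three *exceptional* families, which can be solved directly.

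**(i)** Each decomposition has two free levels of dimension $q$. The cosine-sine decomposition reduces $U$ to $q$ real rotations. Thus $N_\delta=0$, and in the real case $\rho=q=R$.

**(ii)** $A$ is one Majorana level of dimension $2q$, and $B$ has two free levels of dimension $q$, with projectors $Q$ and $1-Q$. Write $2Q-1=X+iY$ with $X,Y$ real. Squaring gives $XY+YX=0$. Let $\eta={\rm sgn}\,X$ on the range of $X$. On $\ker X$ let $\eta$ be a reflection in each invariant plane of $Y$. Then $\eta$ is real orthogonal and $\eta Q\eta=Q^*$, so $N_\delta=0$.

**(iii)** Left-right quarks with $a_1=b_1=n$. The class is given by the $n$ eigenphases of $M_uM_d^\dagger$. CP is conserved when they are symmetric under a change of sign, which leaves at most $\lfloor n/2\rfloor$ of them free. Thus $N_\delta=\lceil n/2\rceil$.

Now let $d$ be reduced, non-zero and not exceptional, and either real or complex. By the principal orbit theorem [20], the symmetry group $G_0=G_A\cap G_B$ of a generic configuration acts trivially on ${\rm Lie}\,\Gamma/({\rm Lie}\,G_A+{\rm Lie}\,G_B)$. This has the following consequence:

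$(*)$ For $h\in G_0$, the number of generators of $\Gamma$ which anticommute with $h$ is at most the sum of the corresponding numbers for $G_A$ and $G_B$.

*A generic configuration is irreducible.* If it splits into types $d'$ and $d''$, then $(*)$ with $h=1\oplus(-1)$ reads $\langle d',d''\rangle\ge0$. This excludes elementary summands, because $\langle s,d-s\rangle\le-\langle s,s\rangle<0$. By A.2, $d'$ and $d''$ are then reduced. Hence $\langle d',d''\rangle=0$, and $d$ would be exceptional.

*For complex quark configurations $\dim G_0=1$.* This is Schur's lemma.

*For complex lepton configurations $\dim G_0=0$.* Since $d$ is reduced, there are a Majorana level, of dimension $l\geq1$, and a $B$ projector $Q\ne0,1$. Choose a basis whose first $l$ vectors span this level and are fixed by $J$. A generator $Z$ of $G_0$ acts on them as a real antisymmetric matrix, which commutes with the real part of the $l\times l$ corner of $Q$.

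This real part has a simple eigenvalue on a non-empty open set of configurations. That is clear for $l=1$. For $l\geq 2$ take $Q=vv^\dagger+Q'$, with $v=(\cos\theta,i\sin\theta,0,\dots)$, $0<\theta<\pi/4$, and $Q'$ a diagonal projector on the other coordinates. At a generic point of this open set, $Z$ annihilates the corresponding eigenvector. As $\ker Z$ is a summand, $Z=0$. One such point is enough, because $\Gamma$ is connected.

*For real configurations $\dim G_0=0$.* By irreducibility, a non-zero generator has a scalar square, so a multiple $h\in G_0$ of it satisfies $h^2=-1$. The group $O(r)$ has $r^2/4-r/2$ generators which anticommute with such an $h$. Then $(*)$ reads $\langle d,d\rangle\ge2\Delta(d)\ge0$, and $d$ would be exceptional.

For these types we conclude that

$$N_{\rm par}=\dim\Gamma-\dim G_A-\dim G_B+\epsilon,\qquad \rho=R, \tag{22}$$

with $\epsilon=1$ for quarks and $\epsilon=0$ for leptons. The equality $\rho=R$ also holds for the zero type and in case (i). It therefore holds for every reduced real type outside case (iii).

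### A.4 The CP conserving set

We show that $N_\theta=\bar\rho$ for every type.

First, no choice of CP parities gives more angles than the balanced one. This concerns only leptons. If the real type $d$ reduces to $d'$, then

$$\rho(d)=\rho(d')=R(d')\le\bar R(d')\le\bar\rho(d')\le\bar\rho(d). \tag{23}$$

Next we allow $\sigma^2\ne1$. In a CP conserving configuration, choose $\sigma$ so that the summand $E_-=\ker(\sigma^2+1)$ is as small as possible. On its complement, the principal root $(\sigma^2)^{-1/2}$ is a real polynomial in $\sigma^2$, so it commutes with $\sigma$ and with the ties. There $(\sigma^2)^{-1/2}\sigma$ is a CP transformation with square 1. By Eq. (23) the complement, of type $d_+$, depends on at most $\bar\rho(d_+)$ parameters.

On $E_-$ no symmetry generator $Z\ne0$ commutes with $\sigma$, since $e^{tZ}\sigma$ would give a smaller $E_-$. Each decomposition of $E_-$, with its ties and $\sigma$, is fixed up to isomorphism by the type $d_-$. The classes are therefore double cosets of the groups commuting with $\sigma$. In these groups every $U(r)$ is replaced by $USp(r)$, of dimension $T(r)$, and every $O(l)$ by $U(l/2)$. The classes with finite symmetry depend on at most

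$$\sum_ET(N)-\sum_{U(r)}T(r)-\sum_{O(l)}\frac{l^2}{4}=\bar R(d_-)-\Delta(d_-)\le\bar\rho(d_-) \tag{24}$$

parameters, where the sums run over the factors of $G_A$ and $G_B$.

There are finitely many splittings $d=d_++d_-$, and $\bar\rho(d_+)+\bar\rho(d_-)\le\bar\rho(d)$ for each. Together with Eq. (19), this gives $N_\theta=\bar\rho$.

### A.5 The number of phases

The balanced real form of a reduced type is reduced. Indeed, for a free $B$ level $\beta$, the inequality $l/2+d_\beta\le N$ implies $\lceil l/2\rceil+d_\beta\le N$. For a non-empty tied one, $N\geq2$ and $\lceil l/2\rceil+d_\beta/2\le(N+1)/2+N/4\le N$.

Hence $N_\theta=\bar R$ for a reduced, non-zero, non-exceptional type. In passing to the real groups, $U(r)$ loses $T(r)$ generators and $O(l)$ loses $\lceil l/2\rceil\lfloor l/2\rfloor=S(l)$. Eq. (22) then gives

$$N_\delta=\sum_ET(N)-\sum_{U(r)}T(r)-\sum_{O(l)}S(l)+\epsilon . \tag{25}$$

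For a general type, add to the right-hand side one term for each kind of elementary summand $(\alpha,\beta)$, as in the table. The last column gives the decrease of that term when the summand is removed, with $c=N-d_\beta$.

| Level $\alpha$ | Added term | Decrease |
|---|---|---|
| free | $T(e_{\alpha\beta})$ | $d_\alpha-c$ |
| Majorana | $S(2e_{\alpha\beta})$ | $\lfloor d_\alpha/2\rfloor-c$ |
| one of a tied pair | $T(2e_{\alpha\beta})$ | $d_\alpha-2c$ |

In each case the removal increases the right-hand side of Eq. (25) by the same amount. The other added terms do not change, as follows from $e_{\alpha\beta}\ge0$ both before and after the removal:

- If $\alpha$ is free, the excesses involving only one of $\alpha,\beta$ are unchanged. Those in the same $E$ involving neither are at most $N-d_\alpha-d_\beta\le0$.
- If $\alpha$ is tied, the excesses of $\beta$ with levels other than $\alpha$ and its partner are unchanged. Any other level in the decomposition of $\beta$ has dimension at most $d_\alpha/2$, while all weights in the decomposition of $\alpha$ are at most $N-d_\alpha/2$. The corresponding excesses are never positive.

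The total is thus invariant under removals. It is the expression in Eqs. (4), (6), (7) and (9), the Majorana terms vanishing in the last case because $l_i+2b_0\le4n$. It equals $N_\delta$ whenever the final reduced type is non-zero and not exceptional.

It remains to check the other final types.

- *Leptons.* The expression vanishes for the zero type. In case (ii) it is $T(2q)-2T(q)-q^2=0$. Both values are correct, so Eqs. (6) and (9) have no exceptions.
- *Standard quarks.* If both sectors have at least two different masses, the overlap between an up and a down eigenspace varies continuously, so the final type is not zero. In case (i) the expression is $1-q\le0$, while $N_\delta=0$. This gives the maximum in Eq. (4).
- *Left-right quarks.* There is no mixing if $r_ur_d=0$. Otherwise ${\rm Tr}\,M_uM_d^\dagger$ varies continuously, and the final type is not zero. Case (iii) cannot result from a removal, since its free levels are empty and have negative excess. This leaves the two exceptions stated after Eq. (7).

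## References

[1] M. Kobayashi and T. Maskawa, Prog. Theor. Phys. **49** (1973) 652.

[2] J. Schechter and J. W. F. Valle, Phys. Rev. **D22** (1980) 2227.

[3] F. del Aguila and M. Zrałek, *CP phases in models with some fermion masses vanishing and/or degenerate*, hep-ph/9603223.

[4] F. del Aguila, J. A. Aguilar-Saavedra and M. Zrałek, hep-ph/9607311.

[5] F. del Aguila and J. A. Aguilar-Saavedra, hep-ph/9605418.

[6] G. C. Branco, M. N. Rebelo and J. I. Silva-Marcos, Phys. Rev. Lett. **82** (1999) 683.

[7] B. Yu and S. Zhou, Phys. Rev. **D103** (2021) 035017, arXiv:2009.12347.

[8] A. Santamaria, Phys. Lett. **B305** (1993) 90.

[9] T. Kobayashi, math/0607006, Theorem A.

[10] J. Adriaenssens and L. Le Bruyn, Comm. Algebra **31** (2003) 1777; A. Buchanan, I. Dimitrov, O. Grace, C. Paquette, D. Wehlau and T. Xu, arXiv:2205.08917.

[11] R. Avdeev and A. Petukhov, arXiv:1401.1777; E. Ponomareva, arXiv:1204.1988.

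[12] C. Jarlskog, Phys. Rev. Lett. **55** (1985) 1039; J. Bernabéu, G. C. Branco and M. Gronau, Phys. Lett. **B169** (1986) 243.

[13] G. C. Branco, L. Lavoura and M. N. Rebelo, Phys. Lett. **B180** (1986) 264.

[14] H. K. Dreiner, J. S. Kim, O. Lebedev and M. Thormeier, Phys. Rev. **D76** (2007) 015006.

[15] B. Yu and S. Zhou, arXiv:1908.09306.

[16] A. Parusiński and Z. Szafraniec, *Algebraically constructible functions and signs of polynomials*, alg-geom/9609002.

[17] C. McCrory and A. Parusiński, math/0202086.

[18] M. Gronau, A. Kfir and R. Loewy, Phys. Rev. Lett. **56** (1986) 1538; F. del Aguila, J. A. Aguilar-Saavedra and G. C. Branco, hep-ph/9703410; J. Lu, arXiv:2609.13915.

[19] J. Milnor and J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974; D. Husemoller, *Fibre Bundles*, Springer, 1994.

[20] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
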